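\documentclass[pra,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\kB}{k_\text{B}}

\begin{document}

\title{Condensation temperature of Rydberg atoms with repulsive van der Waals interaction: an upper bound at all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that bosons with the pair potential $C_6/r^6$, a model for Rydberg atoms in the blockade regime, are neither condensed nor superfluid when $\kB T\ge100\,\hbar^2\rho^{2/3}/m$. The bound holds at every density $\rho$ and for every $C_6>0$, in the gas and in the solid alike. Earlier rigorous criteria need a negative chemical potential, which at high density requires $T$ to be at least of order $\rho^2/\ln\rho$. The one-body density matrix is shown to decay exponentially, with explicit constants. Further above the threshold, the effect of Bose statistics on the free energy is shown to be exponentially small. The bounds cover the high-density melting line and the conditions of typical experiments.
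\end{abstract}

\maketitle

\section{Introduction}

A Rydberg excitation in a cold atomic cloud suppresses further excitations around it \cite{Tong,Heidemann}. The excited atoms therefore keep apart, and at such distances their repulsion is of the van der Waals type. Its strength can be varied over many orders of magnitude. This makes Rydberg atoms a natural setting in which to ask how repulsion competes with Bose--Einstein condensation (BEC).

Osychenko \emph{et al.}\ \cite{Osychenko} computed the phase diagram of bosons with this interaction by Monte Carlo methods. In the reduced units recalled below, they found freezing at $\rho=3.9$ for $T=0$ and a melting line that approaches $T=0.22\rho^2$. Their condensation line ends at a triple point with $4<\rho<5$ and $4.5<T<6.5$. These results come from simulations of a few hundred atoms, and the experiments they discuss lie far away, at $\rho>10^3$.

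Rigorous results on the absence of BEC have been confined to a different regime. For repulsive interactions at negative chemical potential, the one-body density matrix decays exponentially \cite{BR} and all exchange cycles are finite \cite{Ueltschi}. Seiringer and Ueltschi \cite{SU} turned this criterion into an upper bound on the critical temperature of a dilute gas with finite-range interaction, and Nam \emph{et al.}\ \cite{Nam} recently sharpened their bound. Cluster expansions \cite{Ginibre} likewise need a small fugacity. Roepstorff's inequality \cite{Roepstorff} holds more widely, but it only limits the condensate fraction and does not show that it vanishes.

In a dense Rydberg system the chemical potential is of order $\rho^2$, so these criteria fail below $T\sim\rho^2/\ln\rho$. Yet exchange should be negligible whenever the thermal wavelength is small compared with the distance between atoms, that is, for $T\gg\rho^{2/3}$. Feynman's model of exchange \cite{Feynman} expresses this expectation. It replaces the weight of a permutation by a product of Gaussians over a given arrangement of atoms. That model has been studied rigorously in its own right \cite{Betz}, but it is an approximation to the interacting gas.

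Here we prove the expected statement for the van der Waals Hamiltonian itself. We first show that a form of Feynman's model is an upper bound on the true exchange weights. We then sum this bound. The difficulty is that the potential has no hard core and the arrangement of the atoms is unknown, so the interaction itself must be used to control the number of neighbors. No crystalline order is assumed and no numerical input enters the proof.

\section{Model and methods}

Following Ref.~\cite{Osychenko}, we measure lengths in $r_0=(mC_6/\hbar^2)^{1/4}$ and energies in $E_0=\hbar^2/mr_0^2$, and we set $\kB=1$. We place $N=\rho L^3$ spinless bosons in a periodic cube $\Lambda$ of side $L$, with
\begin{equation}
\mathcal H=-\frac12\sum_i\nabla_i^2+\sum_{i<j}\sum_{R}\frac1{|x_i-x_j+R|^6}.
\end{equation}
Sums over $R$ always run over $L\mathbb Z^3$. The ensemble is canonical, $\beta=1/T$, and $\lambda=\sqrt{2\pi\beta}$. We write $Z_M$ for the partition function of $M$ bosons in $\Lambda$. The ideal gas condenses at $T=3.31\rho^{2/3}$.

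We use the Feynman--Kac representation \cite{Ginibre}. Inside path integrals, imaginary time is measured in units of $\beta$ and all lengths, including $L$, in units of $\sqrt\beta$. Each atom then has a Brownian path $\omega(t)$, $0\le t\le1$, and two paths interact through the action
\begin{equation}
U(\omega,\omega')=T^2\sum_R\int_0^1\frac{dt}{|\omega(t)-\omega'(t)+R|^6}.
\label{U}
\end{equation}
We write $\|\omega\|^2=\int_0^1|\omega|^2dt$. The centroid of a path is $\bar\omega=\int_0^1\omega\,dt$, and its size is $s=\|\omega-\bar\omega\|$.

Let $dQ_M(\Omega)$ be the weight of a configuration $\Omega$ of $M$ bosonic paths, including permutations and interactions. Its total mass is $Z_M$. The weight of $n$ marked paths in $\mathbb R^3$ among the other $N-n$ atoms is
\begin{equation}
\Xi(\omega_1,\dots,\omega_n)=\int dQ_{N-n}(\Omega)\exp\Big[-\sum_{k<k'}U(\omega_k,\omega_{k'})-\sum_kU(\omega_k,\Omega)\Big],
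\end{equation}
where $U(\omega,\Omega)$ is the sum of (\ref{U}) over the paths in $\Omega$.

Let $dP_w$ be the Wiener measure of paths of duration $n$ from $x$ to $x+w$, integrated over $x\in\mathbb R^3$. For each $x$ its mass is $(2\pi n)^{-3/2}e^{-|w|^2/2n}$. We cut such a path into $n$ legs $\omega_1,\dots,\omega_n$ of unit duration. The one-body density matrix, which depends only on the separation $x$, is then
\begin{equation}
\gamma(x)=\sum_{n=1}^N\sum_R\gamma_n(x+R),\qquad
\gamma_n(w)=\frac1{L^3Z_N}\int_{\omega_1(0)\in\Lambda}dP_w\;\Xi(\omega).
\label{gamman}
\end{equation}
The quantity $L^3\gamma_n(R)$ is the mean number of atoms in exchange cycles of length $n$ and winding vector $R$.

By a \emph{loop} we mean the path of an atom that neither exchanges nor winds. Its measure $d\nu(\ell)$ is $dP_0$ for $n=1$. This equals $(2\pi)^{-3/2}d\bar\ell$ times a probability measure for the shape $\ell-\bar\ell$. There are $M!/(M-n)!$ ways of marking $n$ atoms out of $M$, so for $F\ge0$
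\begin{equation}
\int_{\bar\ell_k\in\Lambda}\prod_{k=1}^nd\nu(\ell_k)\,dQ_{M-n}(\Omega)\,
e^{-\sum_{k<k'}U(\ell_k,\ell_{k'})-\sum_kU(\ell_k,\Omega)}F
=\int dQ_M\sum_{\ell_1,\dots,\ell_n}F .
\label{mark}
\end{equation}
The sum on the right is over distinct loops of the $M$-atom configuration.

Three ideas in the proof are borrowed. We insert an atom with Dyson's nearest-neighbor trial function \cite{Dyson}. We combine a shift of the paths with H\"older's inequality for traces, as in Gaussian domination \cite{FSS,DLS} and in the complex gauge transformations of Refs.~\cite{MS,KT}. We also remove atoms whose interaction energy is too large, as in Ruelle's superstability estimates \cite{Ruelle}.

\section{Results for the phase diagram at arbitrary density}

The first result excludes condensation above a fixed multiple of the ideal-gas temperature.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $T\ge100\rho^{2/3}$. Then for all $N$, $n$ and $w$,}
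\begin{equation}
\gamma_n(w)\le48\rho\,(3/4)^{n-1}e^{-|w|^2/(54n\beta)}.
\label{main}
\end{equation}
\emph{Consequently}
\begin{equation}
\gamma(x)\le400\rho\sum_Re^{-|x+R|/(10\sqrt\beta)}.
\label{decay}
\end{equation}
\emph{No one-particle state has mean occupation above $3200\pi$, whatever $N$ is. At fixed $\rho$ and $T$, the superfluid fraction vanishes exponentially in $L$.}

\medskip
The second result measures how fast exchange disappears further above this line. Let $f_\text{B}$ be the free energy per atom. Let $f_\text{D}$ be that of distinguishable atoms with the same Hamiltonian and the usual factor $1/N!$.

\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that}
\begin{equation}
B=\min\Big\{\frac T{33\rho^{2/3}},\frac{\sqrt T}6\Big\}\ge6 .
\end{equation}
\emph{Then}
\begin{equation}
\gamma_n(w)\le10\rho\,(12e^{-B})^{n-1}e^{-|w|^2/(54n\beta)}.
\label{small}
\end{equation}
\emph{In the thermodynamic limit, the fraction of atoms that take part in exchange is at most $124e^{-B}$, and}
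\begin{equation}
0\le f_\text{D}-f_\text{B}\le180\,Te^{-B}.
\label{free}
\end{equation}

Both theorems follow from three estimates. The first bounds the cost of adding an atom, the second compares an exchange path with loops, and the third sums over those loops.

\subsection{Adding an atom}

We show that for all $1\le M\le N$ and all $T$,
\begin{equation}
\frac{Z_{M-1}}{Z_M}\le z\equiv2\rho\lambda^3\exp\frac{79\rho^2+28\rho^{2/3}}T .
\label{z}
\end{equation}
This subsection uses the reduced units.

All permutations have nonnegative weight. Keeping only those that fix one atom gives $Z_M\ge Z'/M$, where $Z'$ is the partition function of $M-1$ bosons at $X=(x_1,\dots,x_{M-1})$ and one distinguished atom at $y$.

Let $g(r)=\min\{(r/r_c)^{9/2},1\}$ with $r_c^3=1/(2\pi\rho)$. Integration over $\mathbb R^3$ gives
\[
\int(1-g^2)=\pi r_c^3,\qquad\int\frac{g^2}{r^6}=\frac{2\pi}{r_c^3},\qquad\int g'^2=8.1\pi r_c .
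\]
Put $G(y,X)=\min_{j,R}g(|y-x_j+R|)$, with $G=1$ if $M=1$. Then
\[
\int_\Lambda G^2dy\ge L^3-N\pi r_c^3=L^3/2 .
\]
Let $\phi$ be $G$ normalized in $y$ for each $X$, so that $\phi^2\le2/L^3$.

Take an eigenbasis $\Psi_i(X)$ of the $M-1$ bosons, with energies $E_i$. For $\bm p\in(2\pi/L)\mathbb Z^3$ define the unit vectors $\Phi_{i\bm p}=e^{i\bm p\cdot y}\phi\,\Psi_i$. Since $\phi$ is real and normalized, the cross terms in the kinetic energy vanish, and
\[
\langle\Phi_{i\bm p}|\mathcal H|\Phi_{i\bm p}\rangle\le E_i+\frac{p^2}2+W,
\]
where
\[
W=\sup_X\int_\Lambda\Big[\frac{|\nabla_y\phi|^2}2+\sum_j\frac{|\nabla_j\phi|^2}2+\sum_{j,R}\frac{\phi^2}{|y-x_j+R|^6}\Big]dy .
\]
Only the nearest neighbor of $y$ enters $G$. Hence, almost everywhere,
\[
|\nabla_yG|^2=\sum_j|\nabla_jG|^2\le\sum_{j,R}g'(|y-x_j+R|)^2 .
\]
Differentiating the normalization only removes from $\nabla_jG$ its component along $G$, so $\int|\nabla_j\phi|^2dy\le\int|\nabla_jG|^2dy\big/\!\int G^2dy$. In the potential term we use $G\le g(|y-x_j+R|)$. Therefore
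\[
W\le2\rho\Big(\frac{2\pi}{r_c^3}+8.1\pi r_c\Big)\le79\rho^2+28\rho^{2/3}.
\]

Parseval's identity shows that $\sum_{i,\bm p}|\Phi_{i\bm p}\rangle\langle\Phi_{i\bm p}|$ is multiplication by $L^3\phi^2\le2$. With Jensen's inequality we obtain
\[
2Z'\ge\sum_{i,\bm p}\langle\Phi_{i\bm p}|e^{-\beta\mathcal H}|\Phi_{i\bm p}\rangle\ge Z_{M-1}e^{-\beta W}\sum_{\bm p}e^{-\beta p^2/2}.
\]
The last sum is at least $L^3/\lambda^3$ by Poisson summation. This proves (\ref{z}).

\subsection{Comparing an exchange path with loops}

Let $C_0=(4/\sin2)^{3/2}<9.23$. In path units, we show that
\begin{equation}
L^3\gamma_n(w)\le e^{-|w|^2/54n}S_n,
\label{compare}
\end{equation}
where
\begin{equation}
S_n=\frac{C_0^n}{Z_N}\int_{\bar\ell_1\in\Lambda}\prod_{k=1}^nd\nu(\ell_k)\;\Xi(\ell)
\exp\Big[-2\sum_{k=1}^ns_k^2-\frac16\sum_{k=1}^{n-1}|\bar\ell_{k+1}-\bar\ell_k|^2\Big].
\label{S}
\end{equation}
By (\ref{mark}), $S_n$ is the thermal average of a sum over self-avoiding walks on the loops, with Gaussian steps. This is the rigorous counterpart of Feynman's model. Its constants do not depend on the strength of the interaction.

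\medskip\emph{Step 1: shifting the paths.}
Fix points $c=(c_1,\dots,c_n)$ in $\mathbb R^3$. Let $H_c$ be the Hamiltonian, in path units, of $n$ distinguishable atoms in $\mathbb R^3$ and $N-n$ bosons in $\Lambda$. All atoms interact through the periodic potential, and the $k$th marked atom also feels the trap $2|x_k-c_k|^2$. Then
\begin{equation}
D(c)\equiv\Tr e^{-H_c}=\int\prod_kd\nu(\ell_k)\;\Xi(\ell)\,e^{-2\sum_k\|\ell_k-c_k\|^2}.
\label{D}
\end{equation}
We claim that for any smooth vector functions $a_k(t)$ on $[0,1]$,
\begin{equation}
\int dP_w\,\Xi(\omega)\exp\sum_k\Big[\int a_k\cdot d\omega_k-2\|\omega_k-c_k\|^2\Big]\le e^{\frac12\sum_k\|a_k\|^2}D(c).
\label{shift}
\end{equation}

Join the $a_k$ into one function on $[0,n]$. Let $h$ be its primitive with $h(0)=0$, and let $h_k$ be the legs of $h$. The Cameron--Martin substitution $\omega=\omega'+h$ turns the left side of (\ref{shift}) into $e^{\frac12\sum\|a_k\|^2}I$, where
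\[
I=\int dP_{w-h(n)}(\omega')\;\Xi(\omega'+h)\,e^{-2\sum_k\|\omega_k'+h_k-c_k\|^2}.
\]
Cap the pair potential at a finite value, which makes it continuous and can only increase $I$. Next replace each $h_k$ by a step function that agrees with it at the times $j/M$. The integral becomes
\[
\Tr\Big[\mathcal S\prod_{j=1}^MV_je^{-H_c/M}V_j^{-1}\Big].
\]
Here $V_j$ translates each marked atom by the value of its step function. The operator $\mathcal S$ permutes the marked atoms cyclically and translates one of them by $\pm(w-h(n))$. All of these operators are unitary.

H\"older's inequality \cite{Simon} states that $|\Tr(\mathcal SA_1\cdots A_M)|\le\prod_j(\Tr|A_j|^M)^{1/M}$ for unitary $\mathcal S$. It bounds the trace above by $D(c)$. As $M\to\infty$ the integrand converges pointwise, so Fatou's lemma gives $I\le D(c)$ for the capped potential. Removing the cap in (\ref{D}) by dominated convergence proves (\ref{shift}).

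\medskip\emph{Step 2: letting the trap act only on the centroid.}
We have $\|\omega-c\|^2=|\bar\omega-c|^2+s^2$. Expanding $\omega$ in cosines and integrating by parts gives
\[
2s^2=\frac12\sum_{j\ge1}\kappa_j|\xi_j|^2,\qquad
\kappa_j=\frac4{\pi^2j^2},\qquad
\xi_j=\int_0^1\sqrt2\sin(\pi jt)\,d\omega(t).
\]
For each Cartesian component, $e^{\kappa\xi^2/2}=\langle e^{\sqrt\kappa\,\zeta\xi}\rangle$, where $\zeta$ is a standard Gaussian variable. We use this for finitely many $j$ on every leg. It adds $\sum_j\sqrt{2\kappa_j}\,\zeta_j\sin(\pi jt)$ to $a_k$, so (\ref{shift}) still applies.

If $\hat a$ is a sine coefficient of $a_k$, the average over the corresponding $\zeta$ is
\[
\big\langle e^{(\hat a+\sqrt\kappa\zeta)^2/2}\big\rangle=(1-\kappa)^{-1/2}e^{\hat a^2/[2(1-\kappa)]}.
\]
Now $\prod_j(1-\kappa_j)=(\sin2)/2$ and $1/(1-\kappa_j)<1.7$. Including all $j$ by monotone convergence, we find
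\begin{equation}
\int dP_w\,\Xi(\omega)\exp\sum_k\Big[\int a_k\cdot d\omega_k-2|\bar\omega_k-c_k|^2\Big]
\le\Big(\frac2{\sin2}\Big)^{3n/2}e^{0.85\sum_k\|a_k\|^2}D(c).
\label{shift2}
\end{equation}

\medskip\emph{Step 3: choosing the shift.}
Put $\delta_k=\bar\omega_k-c_k$ and insert
\[
1=\prod_k(4/\pi)^{3/2}\int dc_k\,e^{-4|\delta_k|^2}
\]
into (\ref{gamman}). The integrand is invariant under a common translation of all $\omega_k$ and $c_k$ by $R$. We may therefore replace the restriction $\omega_1(0)\in\Lambda$ by $c_1\in\Lambda$.

Set $c_{n+1}=c_1+w$ and $\bar\omega_{n+1}=\bar\omega_1+w$. Define
\[
\Delta_k=c_{k+1}-c_k,\qquad b_k=\Delta_k/1.7,\qquad d_k=b_k-b_{k-1},
\]
with $b_0=b_n$, and choose $a_k(t)=tb_k+(1-t)b_{k-1}$. Since the legs join,
\[
\bar\omega_{k+1}-\bar\omega_k=\int t\,d\omega_k+\int(1-t)\,d\omega_{k+1},
\]
where $d\omega_{n+1}=d\omega_1$. It follows that
\[
\sum_k\int a_k\cdot d\omega_k=\sum_kb_k\cdot(\bar\omega_{k+1}-\bar\omega_k)=\sum_k(b_k\cdot\Delta_k-d_k\cdot\delta_k).
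\]
Using also $d\cdot\delta-2|\delta|^2\le|d|^2/8$, we get
\[
-4\sum_k|\delta_k|^2\le\sum_k\Big[\int a_k\cdot d\omega_k-2|\delta_k|^2-b_k\cdot\Delta_k+\frac{|d_k|^2}8\Big].
\]

We now apply (\ref{shift2}) at fixed $c$. Here $\|a_k\|^2=|b_k+b_{k-1}|^2/4+|d_k|^2/12$. Because $0.85/12+1/8\le0.85/4$,
\[
\sum_k\Big[0.85\|a_k\|^2+\frac{|d_k|^2}8-b_k\cdot\Delta_k\Big]
\le\sum_k\big[0.85|b_k|^2-b_k\cdot\Delta_k\big]=-\sum_k\frac{|\Delta_k|^2}{3.4}.
\]
Hence
\begin{equation}
L^3\gamma_n(w)\le\frac1{Z_N}\Big(\frac8{\pi\sin2}\Big)^{3n/2}\int_{c_1\in\Lambda}dc\;e^{-\sum_k|\Delta_k|^2/3.4}D(c).
\end{equation}

Insert (\ref{D}), move the restriction from $c_1$ to $\bar\ell_1$, and integrate over $c$. With $\tau_k=c_k-\bar\ell_k$, the part that depends on $c$ is $e^{-\mathcal Q}$, where
\[
\mathcal Q=2\sum_k|\tau_k|^2+\sum_k|\Delta_k|^2/3.4 .
\]
The Hessian of $\mathcal Q$ is at least $4$, so the integral is at most $(\pi/2)^{3n/2}e^{-\min\mathcal Q}$.

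Let $y_k=\bar\ell_{k+1}-\bar\ell_k$, with $\bar\ell_{n+1}=\bar\ell_1+w$ and $\tau_{n+1}=\tau_1$. Then $y_k=\Delta_k-(\tau_{k+1}-\tau_k)$ and $\sum|\tau_{k+1}-\tau_k|^2\le4\sum|\tau_k|^2$. The Cauchy--Schwarz inequality gives
\[
\mathcal Q\ge\sum_k\Big[\frac{|\tau_{k+1}-\tau_k|^2}2+\frac{|\Delta_k|^2}{3.4}\Big]\ge\sum_{k=1}^n\frac{|y_k|^2}{5.4}.
\]
Finally, $1/5.4=1/6+1/54$, and $\sum_ky_k=w$ implies $\sum_k|y_k|^2\ge|w|^2/n$. Dropping the term $|y_n|^2/6$ proves (\ref{compare}).

\subsection{Summing over the loops}

For any $u>0$ we show that
\begin{equation}
S_n\le C_0N(\alpha+\varepsilon)^{n-1},\qquad\alpha=\frac{2700\,u}{T^2},\qquad\varepsilon=136\,ze^{-u}.
\label{sum}
\end{equation}
The idea is that a loop with a small interaction has few neighbors to step to, while a loop with a large interaction is improbable.

Write the exponent in $\Xi(\ell)$ as $-\sum_ku_k$, where
\[
u_k=\sum_{k'>k}U(\ell_k,\ell_{k'})+U(\ell_k,\Omega).
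\]
Split the integral (\ref{S}) according to the set $J=\{k<n:u_k>u\}$. We call the loops in $J$ \emph{removed} and the others \emph{kept}. The last loop is always kept.

For a removed loop we use $e^{-u_k}\le e^{-u}$. For a kept loop we drop from $u_k$ its interactions with removed loops and call the result $u_k'$. Then $e^{-u_k}\le e^{-u_k'}$, and for $k<n$ we retain the condition $u_k'\le u$. The removed loops no longer interact with anything. By periodicity we may move the restriction $\bar\ell_1\in\Lambda$ to the first kept loop.

We integrate out the removed loops, bounding their factors $e^{-2s_k^2}$ by one. If $j$ of them precede the first kept loop, they give $(3^{3/2}C_0e^{-u})^j$. If $j\ge0$ of them lie between consecutive kept loops $\ell$ and $\ell'$, convolution of the Gaussians gives
\[
(3^{3/2}C_0e^{-u})^j\,(j+1)^{-3/2}\,e^{-|\bar\ell-\bar\ell'|^2/[6(j+1)]}.
\]
We call such a pair a \emph{link}. To it we assign the factor $C_0$ of $\ell'$ and the factor $e^{-s^2-s'^2}$. This is allowed because each kept loop belongs to at most two links. Since
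\[
\|\ell-\ell'\|^2\le|\bar\ell-\bar\ell'|^2+2s^2+2s'^2,
\]
the exponentials of the link are together at most $e^{-\|\ell-\ell'\|^2/[6(j+1)]}$.

The kept loops and $\Omega$ carry the weight $\exp(-\sum u_k')$, which is their full interaction. Equation (\ref{mark}) turns their integral into an integral over $dQ_{N-|J|}$ and a sum over distinct loops of that configuration. Each loop after the first is also summed over its periodic images. By (\ref{z}), the total mass of $dQ_{N-|J|}/Z_N$ is at most $z^{|J|}$. We assign one factor $z$ to each removed loop.

Fix the configuration, and fix the kept loops up to some $\ell=\ell_k$ with $k<n$. Then $u_k'$ is the interaction of $\ell$ with all atoms not yet chosen, so it does not depend on later choices. The next kept loop $\ell'$ is one of these atoms. Jensen's inequality gives $\|\ell-\ell'\|^{-6}\le\int_0^1|\ell-\ell'|^{-6}dt$. Therefore the condition $u_k'\le u$ implies
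\begin{equation}
\sum_{\ell'}\|\ell-\ell'\|^{-6}\le u/T^2 .
\label{neighbors}
\end{equation}
In particular, every term has $\|\ell-\ell'\|^6\ge T^2/u$. The sum of the link weight over $\ell'$ is thus at most
\begin{equation}
K_j=C_0\,(3^{3/2}C_0ze^{-u})^j\,(j+1)^{-3/2}\,\frac u{T^2}\sup_{r^6\ge T^2/u}r^6e^{-r^2/[6(j+1)]}.
\label{K}
\end{equation}

We perform these sums from the last link to the first. The first kept loop can then be chosen in at most $N$ ways. Since $6^{3/2}C_0<136$, we arrive at
\begin{equation}
S_n\le C_0N\sum_{J\subset\{1,\dots,n-1\}}\varepsilon^{j_0}\prod_{\text{links}}K_j ,
\label{links}
\end{equation}
where $j_0$ is the number of loops before the first kept one.

The supremum in (\ref{K}) is at most $[18(j+1)/e]^3$. Also $(j+1)^{3/2}\le2^{3j/2}$ and $C_0(18/e)^3<2700$. Hence $K_j\le\alpha\varepsilon^j$. There are $n-1-|J|$ links, so the binomial theorem gives (\ref{sum}).

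\subsection{Absence of condensation and superfluidity}

We now prove Theorem 1. Let $\chi=79\rho^2/T$. For $T\ge100\rho^{2/3}$, Eq.~(\ref{z}) gives
\begin{equation}
z\le2(2\pi/100)^{3/2}e^{0.28}e^\chi<e^\chi/23.9 .
\label{zchi}
\end{equation}

If $\chi\le2.88$, then $z<3/4$ and $z/\lambda^3\le2\rho e^{3.16}<48\rho$. Dropping all interactions of the marked paths in (\ref{gamman}) gives $\gamma_n(w)\le z^n\lambda^{-3}e^{-|w|^2/2n\beta}$. This implies (\ref{main}).

If $\chi>2.88$, we take $u=2\chi$ in (\ref{sum}). Then
\[
\alpha=2700\cdot158\,\frac{\rho^2}{T^3}<0.427,\qquad
\varepsilon<\frac{136\,e^{-2.88}}{23.9}<0.320 .
\]
Thus $\alpha+\varepsilon<3/4$, and (\ref{main}) follows from (\ref{compare}).

To sum over $n$ we use
\[
0.135\,n+\frac{|w|^2}{54n\beta}\ge\frac{|w|}{10\sqrt\beta},\qquad
\sum_{n\ge1}(3/4)^{n-1}e^{0.135n}<8.1 .
\]
This gives (\ref{decay}). The occupation numbers are the Fourier coefficients of the nonnegative function $\gamma$. They are therefore at most
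\[
\int_\Lambda\gamma\le400\rho\cdot8\pi(10\sqrt\beta)^3\le3200\pi .
\]

The superfluid fraction is $\rho_s/\rho=\langle|\mathcal W|^2\rangle/(3\beta N)$, where $\mathcal W$ is the sum of the winding vectors of all cycles \cite{Pollock}. There are at most $N$ cycles, so
\[
\langle|\mathcal W|^2\rangle\le NL^3\sum_{n,R}|R|^2\gamma_n(R).
\]
Summing (\ref{main}) over $n$ as before, we obtain
\begin{equation}
\frac{\rho_s}\rho\le\frac{400N}{3\beta}\sum_{R\ne0}|R|^2e^{-|R|/(10\sqrt\beta)} .
\end{equation}
This vanishes exponentially in $L$, which completes the proof of Theorem 1.

\subsection{Suppression of exchange}

For Theorem 2 we take $u=T^2/(6B)^3$. The first entry in the definition of $B$ gives $u/2\ge\chi$, and the second gives $u/2\ge2B$. Since $B\ge6$, Eq.~(\ref{zchi}) holds. It yields $\varepsilon\le\theta^2$ with $\theta=2.4e^{-B}$. Moreover $\alpha=2700/(6B)^3<1$.

For $j=0$, the supremum in (\ref{K}) is over $r^2\ge6B$, where the function is decreasing. Hence $K_0=C_0e^{-B}$. For $j\ge1$,
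\[
K_j\le\varepsilon^j\le\theta^{j+1}\le C_0e^{-B}\theta^j .
\]
Equation (\ref{links}) now gives $S_n\le C_0N(C_0e^{-B}+\theta)^{n-1}$, which proves (\ref{small}).

Let $Y_k$ be the Bose partition function restricted to permutations that fix atoms $1,\dots,k$. Then $Y_0=Z_N$, while $Y_N$ describes distinguishable atoms. Consider the mixture of $k$ distinguishable atoms and $N-k$ bosons, and let $p_k$ be the probability that a given boson takes part in exchange. Then $Y_{k+1}/Y_k=1-p_k$.

The three estimates above hold for this mixture, with the distinguishable atoms included in $\Omega$ and never marked, inserted or removed. Indeed, the proof of (\ref{z}) uses only that at most $N$ atoms are present, and H\"older's inequality applies equally on the Hilbert space of the mixture. The only change is that the first kept loop has at most $N-k$ choices. Therefore, uniformly in $k$,
\[
p_k\le10\sum_{n\ge2}(12e^{-B})^{n-1}\sum_Re^{-|R|^2/(54n\beta)} .
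\]
The sum over $R$ is at most $(1+\sqrt{54\pi n\beta}/L)^3$. As $L\to\infty$, the right side thus tends to a limit below $124e^{-B}<0.31$. The case $k=0$ is the stated bound on the exchanging fraction. Finally,
\[
f_\text{D}-f_\text{B}=-\frac TN\sum_{k=0}^{N-1}\ln(1-p_k),
\]
and $0\le-\ln(1-p)\le p/(1-p)$ gives (\ref{free}). This proves Theorem 2.

\section{Comparison with experimental conditions}

In ordinary units the condition of Theorem 1 reads
\begin{equation}
\kB T\ge100\,\frac{\hbar^2\rho^{2/3}}m .
\end{equation}
It does not contain $C_6$, so it is the same for every Rydberg level. For $^{87}$Rb atoms with $\rho^{-1/3}=5~\mu$m, the threshold is about $22$~nK.

Reference \cite{Osychenko} converts two sets of conditions from the experiment of Ref.~\cite{Heidemann} to reduced units. The first, $T=3.3\times10^6$ and $\rho=1.9\times10^3$, lies in the gas. It has $T/\rho^{2/3}\approx2\times10^4$ and $B\approx300$. The second, $T=8.2\times10^5$ and $\rho=7.4\times10^3$, lies in the solid. It has $T/\rho^{2/3}\approx2\times10^3$ and $B\approx65$. Both theorems apply at both points. At the second one, fewer than one atom in $10^{26}$ takes part in exchange. These statements concern the equilibrium of the model, which a short experiment need not reach.

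The numerical melting line $T=0.22\rho^2$ lies inside the region of Theorem 1 for $\rho\ge99$. At such densities the solid cannot be a supersolid, except possibly in the lowest fraction $455\rho^{-4/3}$ of its temperature range. For the second point above, this fraction is about $0.3\%$. Along the melting line $B$ eventually grows linearly with $\rho$. Bose statistics then changes the free energy by an exponentially small amount on both sides of the transition.

\section{Discussion and conclusions}

It is instructive to see how far the criterion of negative chemical potential $\mu$ can reach in this model. Divide a large box into cubes of volume $2/\rho$. By convexity, at least $N/2$ pairs share a cube, and each such pair has energy at least $\rho^2/108$. The free energy per atom therefore exceeds that of the ideal gas by at least $\rho^2/216$. Convexity of the free energy density gives $\mu\ge f_\text{B}$. With the ideal-gas free energy, this yields
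\[
\mu\ge\frac{\rho^2}{216}-T\Big[1+\max\Big\{0,\ln\frac{2.62}{\rho\lambda^3}\Big\}\Big].
\]
At high density, $\mu<0$ thus requires $T$ to be at least of order $\rho^2/\ln\rho$. Theorem 1 lowers this scale to $\rho^{2/3}$. It includes the range $\rho^{2/3}\ll T\ll\rho^{4/3}$, which lies below the phonon energies of the solid and where a semiclassical expansion does not apply. Theorem 2 is a many-body counterpart of the known suppression of exchange in the second virial coefficient \cite{Larsen,Lieb}.

The result has limits. The threshold is about $30$ times the ideal-gas temperature, so near the triple point the simulations of Ref.~\cite{Osychenko} are much sharper. For dilute gases with finite-range interactions, the bounds of Refs.~\cite{SU,Nam} have a better constant. We prove neither that the system crystallizes nor that it condenses at low temperature. The exponent $2/3$ is that of the ideal gas and is expected to be optimal at low density. At very high density one expects no condensate at any temperature, and this remains open. The supersolids proposed for Rydberg-dressed atoms \cite{Henkel,Cinti} involve a bounded potential and are not covered.

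In conclusion, the condensation temperature of bosons with repulsive van der Waals interaction is bounded by one constant times $\hbar^2\rho^{2/3}/m\kB$ over the whole phase diagram. Above that line, exchange cycles are short, the one-body density matrix decays exponentially and the superfluid density vanishes, however strong the interaction is.

\end{document}
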